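\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bG}{\mathbf G}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Strict separation and its failure for multi-component\\ Cahn--Hilliard systems with general gradient energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

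\begin{abstract}\noindent
We study whether solutions of the $N$-component Cahn--Hilliard system with logarithmic entropy stay uniformly away from the boundary of the Gibbs simplex when the gradient energy couples the components. In two dimensions this is known when the gradient energy is a multiple of $|\nabla u|^2$. We prove it for every positive definite matrix of gradient coefficients. In three dimensions we obtain separation for large times, and in both cases convergence to a single equilibrium. We then show that the property is false for general anisotropic gradient energies, already in two dimensions. We construct a system with a constant positive definite gradient tensor, logarithmic entropy and a smooth interaction potential, which has a stable equilibrium touching the boundary of the simplex. For an open set of initial data with the mass of this equilibrium, including smooth and strictly separated ones, the minima of three concentrations tend to zero.
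\end{abstract}

\section{Introduction}

\subsection{The model}
A mixture of $N$ species in a region $\Omega$ is described by concentrations $u=(u_1,\dots,u_N)$ with $u_i\ge0$ and $\sum_i u_i=1$. Its free energy is
\begin{equation}\label{energy}
E(u)=\int_\Omega \frac12\,\A\nabla u:\nabla u+\sum_{i=1}^N\theta_i(u_i\log u_i-u_i)+\Psi_0(u)\dd x .
\end{equation}
Here $\theta_i>0$, the smooth function $\Psi_0$ describes the interactions, and $\A$ is a constant, symmetric, positive definite tensor. Quadratic $\Psi_0$ gives the Flory--Huggins potential. We write
\[
\lambda(u)=(-\theta_i\log u_i)_{i=1}^N
\]
and denote by $\bP$ the orthogonal projection onto the vectors whose entries sum to zero. The Cahn--Hilliard system with mobility matrix $\bL$ is
\begin{equation}\label{CH}
\begin{aligned}
\partial_tu&=\bL\Delta w,\\
w&=-\dive(\A\nabla u)+\bP\big(\nabla\Psi_0(u)-\lambda(u)\big),
\end{aligned}
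\end{equation}
with periodic or homogeneous Neumann boundary conditions. Its analysis goes back to \cite{EL}. General gradient energies appear in the existence theory of \cite{EG,Gar}. They allow different pairs of phases to have different interfacial properties.

We call the energy \emph{isotropic} if
\begin{equation}\label{iso}
\A\nabla u:\nabla u=\sum_{i,j=1}^N\Gamma_{ij}\nabla u_i\cdot\nabla u_j
\end{equation}
for some matrix $\Gamma$. A solution has the \emph{strict separation property} if for every $\tau>0$ there is $\delta>0$ such that $u_i\ge\delta$ on $\Omega\times[\tau,\infty)$ for all $i$. This property removes the singularity from \eqref{CH}, which is why it underlies the study of higher regularity and long-time behaviour.

\subsection{Contribution and outline of the paper}
For two species in two dimensions, strict separation was proved in \cite{MZ} (see also \cite{GGM}). In three dimensions, separation for large times and convergence to equilibrium were proved in \cite{AW}. These results were extended to $N$ species in \cite{GGPS}. The two-dimensional theory was later refined by combining De Giorgi's iteration with the growth of the $L^p$ norms of $H^1$ functions. This was done in \cite{GP} for two species, and in \cite{CEGP} for $N$ species on a deformable spherical membrane.

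In these works $\Gamma$ is a multiple of the identity. The arguments test the $i$th equation with a monotone function $\beta$ of $u_i$. For a general matrix this produces the term $\sum_{i,j}\Gamma_{ij}\beta'(u_i)\nabla u_i\cdot\nabla u_j$, which has no sign. To the best of our knowledge, it has remained open whether strict separation holds for the general energy \eqref{energy}, even in two dimensions. We answer this question in two parts.

\emph{In two dimensions the property holds for every isotropic energy.} No smallness or sign condition on the off-diagonal entries of $\Gamma$ is needed. At a point where some concentration is very small, we find a gap among the numbers $|\log u_i|$. A suitable convex combination of the concentrations beyond the gap is then strongly superharmonic on a small ball, and so it cannot be as small as assumed. Components are also grouped in the regularity theory of the $N$-membrane problem \cite{SY}. Our choice of weights is the completely-$\mathcal S$ property known from reflected Brownian motion \cite{RW}.

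\emph{For anisotropic energies the property can fail, even in two dimensions and for large times.} If a concentration vanishes quadratically at a point, its logarithm generates a term of size $|x|^2\log|x|$ in the solution, and this normally destroys positivity. We show that these terms can cancel exactly when three concentrations vanish with three different elliptical profiles. We then build an autonomous energy around this singularity. Designing a functional around a prescribed singular map is a classical way to obtain counterexamples in regularity theory (see, e.g., \cite{SvY}).

Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} states the results. They are proved in Sections~\ref{sec:ell}--\ref{sec:ex}. The Appendix contains the well-posedness theory, which follows standard lines.

\section{Notation and main assumptions}\label{sec:not}

\subsection{Function spaces}
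Let $d\in\{2,3\}$. The set $\Omega$ is either a bounded, connected, smooth domain of $\R^d$ or the torus $\T^d=(\R/2\pi\mathbb Z)^d$. We put
\[
\Sigma=\Big\{s\in\R^N:\sum_i s_i=1\Big\},\qquad
T\Sigma=\Big\{s\in\R^N:\sum_i s_i=0\Big\},\qquad
\bG=\Sigma\cap[0,1]^N .
\]
The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\bar f$ is the mean of $f$. The space $H^2_N$ consists of the $H^2$ functions with zero normal derivative; on the torus it is $H^2$. It embeds into $C^{1/2}(\overline\Omega)$, and we always use continuous representatives. For $m\in\bG$ with positive entries, the phase space is
\[
\VV_m=\{u\in H^1(\Omega;\R^N):\ u\in\bG\text{ a.e.},\ \bar u=m\}.
\]
Local quadratic averages are denoted by
\[
\langle f\rangle_{x,r}=\Big(r^{-d}\int_{\Omega\cap B_r(x)}|f|^2\Big)^{1/2}.
\]
For $d=2$ we shall use the classical inequality
\begin{equation}\label{sqrtp}
\|f\|_{L^p}\le C\sqrt p\,\|f\|_{H^1},\qquad 2\le p<\infty .
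\end{equation}

\subsection{Constitutive assumptions}
Throughout, $\Psi_0\in C^2(\R^N)$. The constant maps $\bL$ and $\A$ are symmetric and positive definite on $T\Sigma$ and $T\Sigma\otimes\R^d$, respectively. We assume one of the following.
\begin{itemize}
\item[(\textbf I)] The energy has the form \eqref{iso}, with $\Gamma=\bP\Gamma\bP$ symmetric and positive definite on $T\Sigma$.
\item[(\textbf A)] $\Omega=\T^d$, and $\A$ is arbitrary.
\end{itemize}
The normalisation $\Gamma=\bP\Gamma\bP$ is no restriction, since the derivatives of $u$ lie in $T\Sigma$.

Let $Y$ be the space of mean-zero functions in $L^2(\Omega;T\Sigma)$. Let $\HH$ be its completion for the norm $\|z\|_\HH^2=(z,(-\bL\Delta)^{-1}z)$. Then
\begin{equation}\label{interp}
\|z\|^2\le C\|\nabla z\|\,\|z\|_\HH,\qquad z\in Y\cap H^1 .
\end{equation}
Unless stated otherwise, constants depend only on $\Omega,N,\A,\bL,\Psi_0$ and the $\theta_i$.

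\subsection{Two tools}
The first is the recursive inequality behind De Giorgi's method \cite[Ch.~II, Lemma 5.6]{LSU}.

\begin{lem}\label{rec}
Let $y_j\ge0$ satisfy $y_{j+1}\le Cb^jy_j^{1+\epsilon}$ for $j\geq 0$, where $C,\epsilon>0$ and $b>1$. If $Cy_0^\epsilon\le b^{-1/\epsilon}$, then $y_j\to0$.
\end{lem}

The second is the {\L}ojasiewicz--Simon inequality \cite{Sim}, in a special case of \cite[Theorem 2]{FM}.

\begin{lem}\label{LS}
Let $X\subset Y$ be Hilbert spaces with continuous dense embedding, let $U\subset X$ be open, and let $\mathcal E\in C^2(U)$. Suppose that $\mathcal E'(z)h=(\mathcal M(z),h)_Y$ for a real analytic map $\mathcal M:U\to Y$. If $\mathcal M(z_*)=0$ and $\mathcal M'(z_*)$ is Fredholm of index zero, then there are $\vartheta\in(0,\frac12]$ and $C>0$ such that
\[
|\mathcal E(z)-\mathcal E(z_*)|^{1-\vartheta}\le C\|\mathcal M(z)\|_Y
\]
for all $z$ in an $X$-neighbourhood of $z_*$.
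\end{lem}

\section{Main results}\label{sec:main}

A \emph{weak solution} with datum $u_0\in\VV_m$ is a pair $(u,w)$ such that $u(t)\in\VV_m$, $u(0)=u_0$ and, for all $T>0$,
\begin{gather*}
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N),\qquad \partial_tu\in L^2(0,T;\HH),\\
\lambda(u)\in L^2(0,T;L^2),\qquad w\in L^2(0,T;H^1).
\end{gather*}
The first equation in \eqref{CH} is understood against $H^1$ test functions, and the second holds almost everywhere. A \emph{stationary state} is a function $u\in\VV_m\cap H^2_N$ with $\lambda(u)\in L^2$ which satisfies the second equation with a constant $w$.

The following basic facts are proved in the Appendix.

\begin{prop}\label{wp}
Assume \textup{(\textbf I)} or \textup{(\textbf A)}. Each $u_0\in\VV_m$ has a unique weak solution, and
\begin{equation}\label{enid}
E(u(t))+\int_0^t\|\partial_tu\|_\HH^2\dd s=E(u_0),\qquad \|\partial_tu\|_\HH^2=(\bL\nabla w,\nabla w).
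\end{equation}
There is $\omega\geq0$ such that any two solutions in $\VV_m$ satisfy $\|u(t)-\tilde u(t)\|_\HH\le e^{\omega t}\|u_0-\tilde u_0\|_\HH$. For a suitable representative of $w$, the second equation in \eqref{CH} holds at every $t>0$, and
\begin{equation}\label{reg}
\|w(t)\|_{H^1}^2+\|u(t)\|_{H^2}^2+\|\lambda(u(t))\|^2\le C(1+t^{-1}),\qquad \lim_{t\to\infty}\|\nabla w(t)\|=0 .
\end{equation}
Here $C$ depends on $u_0$ only through $m$ and an upper bound for $E(u_0)$.
\end{prop}

Our first result is an elliptic estimate for an arbitrary matrix $\Gamma$.

\begin{thm}\label{thm:ell}
Assume \textup{(\textbf I)}. Let $u\in H^2_N$ take values in $\bG$, let $\lambda(u)\in L^2$, and suppose that
\begin{equation}\label{ell}
-\Gamma\Delta u=\bP\lambda(u)+f\quad\text{a.e. in }\Omega .
\end{equation}
Then
\begin{itemize}
\item[(i)] $\|\lambda(u)\|_{L^p}\le C_p(1+\|f\|_{L^p})$ for every $2\le p\le\infty$;
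\item[(ii)] if $d=2$, then $\|\lambda(u)\|_{L^\infty}\le C(1+\|f\|_{H^1}^2)$.
\end{itemize}
\end{thm}

For the evolution problem we obtain the following.

\begin{thm}\label{thm:sep}
Assume \textup{(\textbf I)}, and let $u$ be the weak solution with datum $u_0\in\VV_m$.
\begin{itemize}
\item[(i)] If $d=2$, the strict separation property holds. More precisely, with $C$ depending on $u_0$ as in Proposition~\ref{wp},
\[
u_i(x,t)\ge\exp\big(-C(1+t^{-1})\big)\qquad\text{for all }x\in\overline\Omega,\ t>0,\ i=1,\dots,N .
\]
\item[(ii)] If $d=3$, then $u\in L^\infty(\tau,\infty;W^{2,6})$ for all $\tau>0$. Moreover, there are $t_*,\delta>0$ such that $u_i\ge\delta$ on $\overline\Omega\times[t_*,\infty)$ for all $i$.
\item[(iii)] If $d\in\{2,3\}$ and $\Psi_0$ is real analytic, then $u(t)$ converges in $H^2$ to a stationary state as $t\to\infty$.
\end{itemize}
\end{thm}

Assumption (\textbf I) cannot be replaced by (\textbf A) in the separation statements.

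\begin{thm}\label{thm:ex}
Let $\Omega=\T^2$ and let all $\theta_i$ equal $1$. There exist $N$, a constant symmetric positive definite tensor $\A$, a potential $\Psi_0\in C^\infty(\R^N)$ and a stationary state $u^*$ with the following properties.
\begin{itemize}
\item[(i)] $u^*\in W^{2,p}$ for all $p<\infty$. Away from the origin, $u^*$ is smooth and has positive components. Near the origin,
\[
c|x|^2\le u^*_i(x)\le C|x|^2,\qquad i=1,2,3,
\]
for some $c,C>0$.
\item[(ii)] Let $m$ be the mean of $u^*$. For every mobility $\bL$ there is an $H^1$-neighbourhood $\mathcal N$ of $u^*$ in $\VV_m$ such that every solution starting in $\mathcal N$ satisfies
\[
\lim_{t\to\infty}\ \min_{s\in\T^2}\|u(t)-u^*(\cdot+s)\|_{L^\infty}=0 .
\]
In particular, $\min_xu_i(x,t)\to0$ for $i=1,2,3$, and none of these solutions has the strict separation property.
\end{itemize}
\end{thm}

\begin{rem}
Smooth data with strictly positive components are dense in $\VV_m$: mollify, and take a convex combination with $m$. Hence $\mathcal N$ contains such data.
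\end{rem}

\begin{rem}
In Theorem~\ref{thm:ex}, $N$ is not optimised and $\Psi_0$ is not quadratic. We do not decide whether initially separated solutions reach the boundary of $\bG$ in finite or only in infinite time. We also make no claim about instantaneous separation for isotropic energies in three dimensions.
\end{rem}

\section{Proof of Theorem \ref{thm:ell}}\label{sec:ell}

Let $K$ be the inverse of $\Gamma$ on $T\Sigma$, extended by zero on $(1,\dots,1)$. It is symmetric and positive semidefinite, and its kernel is spanned by $(1,\dots,1)$. Since $\Delta u\in T\Sigma$, equation \eqref{ell} gives
\begin{equation}\label{ellK}
-\Delta u=K\big(\lambda(u)+f\big).
\end{equation}
We first choose the weights of the convex combinations.

\begin{lem}\label{weights}
There is $\kappa>0$ such that, for every nonempty proper subset $I$ of $\{1,\dots,N\}$, some $\nu\in\bG$ supported in $I$ satisfies $(K\nu)_i\ge\kappa$ for all $i\in I$.
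\end{lem}

\begin{proof}
Let $\nu$ minimise $\nu\cdot K\nu$ among the elements of $\bG$ supported in $I$. None of these lies in $\ker K$, so the minimum is positive. Moving $\nu$ towards the $i$th vertex, $i\in I$, gives $(K\nu)_i\ge\nu\cdot K\nu$. There are only finitely many sets $I$.
\end{proof}

Next we need a scalar lower bound that is valid up to the boundary.

\begin{lem}\label{scalar}
There are $r_0,c_0,C_0>0$, depending only on $\Omega$, with the following property. Let $x_0\in\overline\Omega$, $0<r\le r_0$, $a\ge0$ and $g\in L^2$. Let $\zeta\in H^2_N$ be nonnegative, and suppose that $-\Delta\zeta\ge a-g$ a.e. in $\Omega\cap B_r(x_0)$. Then
\[
\zeta(x_0)\ge r^2\big(c_0a-C_0\langle g\rangle_{x_0,r}\big).
\]
\end{lem}

\begin{proof}
For small $r$ there is a smooth $\eta\in H^2_N$, supported in $B_r(x_0)$, with $\eta(x_0)=1$ and $|\Delta\eta|\le (c_0r^2)^{-1}$. On the torus, or if $\dist(x_0,\partial\Omega)\ge r/5$, a radial bump will do. Otherwise, let $\pi$ be the nearest point projection onto $\partial\Omega$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and take
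\[
\eta(x)=\chi\big(25r^{-2}|\pi(x)-\pi(x_0)|^2\big)\,\chi\big(5r^{-1}\dist(x,\partial\Omega)\big).
\]

Set $Z=c_0ar^2\eta-\zeta$ and $G=\|g\|_{L^2(\Omega\cap B_r(x_0))}$. Then $Z\le0$ outside $B_r(x_0)$ and $-\Delta Z\le g$ inside. For $k\ge0$, testing with $\phi=(Z-k)^+$ gives
\[
\|\nabla\phi\|^2\le G\|\phi\|.
\]
If $r_0$ is small, $\phi$ vanishes on at least half of $\Omega$. The Sobolev--Poincar\'e inequality in $W^{1,1}$, applied to $\phi^2$, and H\"older's inequality then yield $\|\phi\|\le C|\{Z>k\}|^{1/d}\|\nabla\phi\|$. Consequently
\[
\|(Z-k)^+\|\le CG\,|\{Z>k\}|^{2/d}.
\]
Fix $k>0$ and put $y_j=|\{Z>k(1-2^{-j})\}|$. We obtain
\[
y_{j+1}\le C4^jk^{-2}G^2y_j^{4/d},\qquad y_0\le Cr^d .
\]
Since $4/d>1$, Lemma~\ref{rec} gives $Z\le k$ whenever $k>C_0Gr^{2-d/2}$, for a suitable $C_0$. Evaluating at $x_0$ proves the claim.
\end{proof}

The main step shows that a very small concentration requires a large force at a scale that is not too small.

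\begin{lem}\label{gap}
There is $C_1>0$ such that the following holds for $u$ and $f$ as in Theorem~\ref{thm:ell}. Suppose that $x_0\in\overline\Omega$ and
\[
\Lambda\ge C_1\log(2+\|u\|_{H^2}),\qquad \min_iu_i(x_0)\le e^{-\Lambda}.
\]
Then there is $r\in[e^{-\Lambda},r_0]$ with $\Lambda\le C_1\langle f\rangle_{x_0,r}$.
\end{lem}

\begin{proof}
Let $\theta_-$ and $\theta_+$ be the least and the greatest $\theta_i$, and let $|K|$ be the operator norm of $K$. Fix $\gamma\ge2$ with
\begin{equation}\label{gamma}
\tfrac12\kappa\theta_-\gamma-2N|K|\theta_+\ge1 ,
\end{equation}
and put $\beta=6\gamma$. Let $H\le C\|u\|_{H^2}$ be the $C^{1/2}$ seminorm of $u$. If $C_1$ is large, every $\ell\ge\beta^{1-N}\Lambda$ satisfies
\begin{equation}\label{large}
\ell\ge1,\qquad c_0\ell\ge2,\qquad e^\ell\ge\max\{N,H,1/r_0\}.
\end{equation}

Consider the numbers $\mu_i=-\log u_i(x_0)\in[0,\infty]$. One of them is at least $\Lambda$, and another is at most $\log N\le\beta^{1-N}\Lambda$. The remaining $N-2$ cannot meet all the $N-1$ intervals
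\[
(\beta^{-k-1}\Lambda,\beta^{-k}\Lambda),\qquad k=0,\dots,N-2.
\]
Hence there are $\ell\in[\beta^{1-N}\Lambda,\Lambda/\beta]$ and a nonempty proper set $I$ such that
\[
\mu_i\ge\beta\ell\quad(i\in I),\qquad \mu_j\le\ell\quad(j\notin I).
\]

Take $r=e^{-3\gamma\ell}$, which lies in $[e^{-\Lambda},r_0]$. By \eqref{large}, on $\Omega\cap B_r(x_0)$ we have $|u-u(x_0)|\le Hr^{1/2}\le e^{-\gamma\ell}$. Therefore, on this set,
\[
u_i\le2e^{-\gamma\ell}\le e^{-\gamma\ell/2}\quad(i\in I),\qquad
u_j\ge e^{-\ell}-e^{-2\ell}\ge e^{-2\ell}\quad(j\notin I).
\]
Thus $\lambda_i\ge\theta_-\gamma\ell/2$ for $i\in I$, and $0\le\lambda_j\le2\theta_+\ell$ for $j\notin I$.

Let $\nu$ be given by Lemma~\ref{weights}, and put $\zeta=\nu\cdot u\ge0$. From \eqref{ellK} and \eqref{gamma} we get
\[
-\Delta\zeta=K\nu\cdot\big(\lambda(u)+f\big)\ge\ell-|K||f|\qquad\text{a.e. in }\Omega\cap B_r(x_0).
\]
On the other hand, $\zeta(x_0)\le e^{-\beta\ell}=r^2$. Lemma~\ref{scalar} now gives $c_0\ell\le1+C_0|K|\langle f\rangle_{x_0,r}$. Since $c_0\ell\ge2$ and $\Lambda\le\beta^{N-1}\ell$, the conclusion follows after enlarging $C_1$.
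\end{proof}

\paragraph{Conclusion of the proof.}
The mean of $u$ has positive entries, because $\lambda(u)\in L^2$. By convexity, $u$ is the minimiser considered in Lemma~\ref{min}, with $f_0=f$. Hence $\|u\|_{H^2}\le C(1+\|f\|)$. At each point some $u_j$ is at least $1/N$, so $|\lambda(u)|\le C(1+|\bP\lambda(u)|)$. Together with \eqref{ell}, this proves (i) for $p=2$.

Lemma~\ref{gap} implies the pointwise bound
\[
|\lambda(u(x))|\le C\Big(1+\|f\|+\sup_{0<r\leq r_0}\langle f\rangle_{x,r}\Big),\qquad x\in\overline\Omega.
\]
The Hardy--Littlewood maximal theorem in $L^{p/2}$ gives (i) for $2<p\le\infty$.

Finally, let $d=2$, and let $\Lambda\ge2$ and $x_0$ satisfy the hypotheses of Lemma~\ref{gap}. We use H\"older's inequality, the bound $r\ge e^{-\Lambda}$, and \eqref{sqrtp} with $p=\Lambda$. Tying the exponent to the level in this way follows \cite{GP,CEGP}. We find
\[
\Lambda\le C_1\langle f\rangle_{x_0,r}\le Cr^{-2/\Lambda}\|f\|_{L^\Lambda}\le C\sqrt\Lambda\,\|f\|_{H^1}.
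\]
Hence $\Lambda\le C\|f\|_{H^1}^2$, and (ii) follows. \qed

\section{Proof of Theorem \ref{thm:sep}}\label{sec:sep}

At every $t>0$, the function $u(t)$ solves \eqref{ell} with $f=w-\bP\nabla\Psi_0(u)$. By \eqref{reg}, we have $\|f(t)\|_{H^1}^2\le C(1+t^{-1})$. Theorem~\ref{thm:ell}(ii) gives (i). For $d=3$, Theorem~\ref{thm:ell}(i) with $p=6$ and elliptic regularity for \eqref{ellK} give the $W^{2,6}$ bound.

\paragraph{Separation for large times.}
For $t\ge1$, estimate \eqref{reg} and Poincar\'e's inequality yield
\[
\|u(t)\|_{H^2}\le C_2,\qquad \langle f(t)\rangle_{x,r}\le C_2+Cr^{-d/2}\|\nabla w(t)\| .
\]
Fix $\Lambda\geq\max\{2C_1C_2,\ C_1\log(2+C_2)\}$. If $u_i(x,t)\le e^{-\Lambda}$ for some $i$, $x$ and $t\geq1$, Lemma~\ref{gap} gives
\[
\Lambda/2\le Ce^{d\Lambda/2}\|\nabla w(t)\|.
\]
This is impossible for large $t$, and (ii) follows.

\paragraph{Convergence.}
Let $X=Y\cap H^2_N$, and let $U$ be the open set of $z\in X$ for which $m+z$ has positive components on $\overline\Omega$. Put $\mathcal E(z)=E(m+z)$. If $\Pi$ denotes the $L^2$ projection onto $Y$, the gradient of $\mathcal E$ is
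\[
\mathcal M(z)=-\Gamma\Delta z+\Pi\big(\nabla\Psi_0(m+z)-\lambda(m+z)\big).
\]
This map is analytic because $X\subset C(\overline\Omega)$. Its derivative is a compact perturbation of the isomorphism $-\Gamma\Delta:X\to Y$. For large $t$ we have $u(t)-m\in U$ and $\mathcal M(u-m)=w-\bar w$.

Every sequence $t_n\to\infty$ has a subsequence along which $u(t_n)$ converges uniformly. Since $u(t_n)$ is uniformly separated and $w-\bar w\to0$ in $L^2$, the formula for $\mathcal M$ shows that the convergence holds in $H^2$ and that the limit is stationary. Thus the $\omega$-limit set is compact in $H^2$ and attracts the trajectory. On it, $E$ equals $E_\infty=\lim_{t\to\infty} E(u(t))$.

Cover this set by finitely many neighbourhoods from Lemma~\ref{LS}. With the smallest of their exponents, we obtain for large $t$
\[
(E(u)-E_\infty)^{1-\vartheta}\le C\|w-\bar w\|\le C\|\partial_tu\|_\HH .
\]
If $E(u(t))=E_\infty$ at some time, the solution is constant from then on. Otherwise \eqref{enid} gives
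\[
-\frac{\mathrm d}{\mathrm dt}(E(u)-E_\infty)^\vartheta\ge c\|\partial_tu\|_\HH .
\]
In either case $u(t)-m$ converges in $\HH$, so the $\omega$-limit set is a single point. \qed

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

We construct a singular solution in the plane, turn it into an equilibrium on the torus, and then prove its stability. Logarithms of vectors are taken componentwise.

Let $\mathcal Q$ be the three-dimensional space of quadratic forms on $\R^2$. For $q(\xi)=\sum q_{jk}\xi_j\xi_k$ we write $q(\partial)=\sum q_{jk}\partial_j\partial_k$. Normalised arc length on $S^1$ is denoted by $\sigma$.

\subsection{A homogeneous solution in the plane}
Consider the Banach spaces
\begin{align*}
\mathcal F&=\{a\log|x|+g(x/|x|):\ a\in\R,\ g\in C(S^1)\},\\
\mathcal U&=\{P(x)\log|x|+|x|^2h(x/|x|):\ P\in\mathcal Q,\ h\in C(S^1)\},
\end{align*}
with the product norms. Invertible linear changes of variables act boundedly on both.

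\begin{lem}\label{poisson}
Let $q\in\mathcal Q$ be positive definite. There is a bounded linear map $S_q:\mathcal F\to\mathcal U$, written
\[
S_qF=(\mathsf P_qF)(x)\log|x|+|x|^2(\mathsf R_qF)(x/|x|),
\]
such that $S_qF\in W^{2,p}_{\rm loc}(\R^2)$ for all $p<\infty$ and $q(\partial)S_qF=F$. If $F$ is $C^k$ away from the origin, then $S_qF$ is $C^{k+2}$ there.

Moreover, let $Q(x)=|Tx|^2$ with $T$ invertible, and put $Q^\sharp(\xi)=|\det T|\,|T^{-\top}\xi|^2$. Then
\begin{equation}\label{logcoef}
(\mathsf P_q\log Q)(x)=\int_{S^1}\frac{(x\cdot\xi)^2}{q(\xi)\,Q^\sharp(\xi)}\dd\sigma(\xi).
\end{equation}
\end{lem}

\begin{proof}
For the first part, a linear change of variables reduces matters to $q(\partial)=\Delta$. Use polar coordinates $(r,\varphi)$. Let $g_2$ be the projection of $g$ onto the span of $\cos2\varphi$ and $\sin2\varphi$. Let $h$ be the periodic solution of $h''+4h=g-g_2$ that is orthogonal to this span. Then
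\[
S_q(a\log r+g)=\tfrac a4r^2(\log r-1)+\tfrac14r^2g_2\log r+r^2h
\]
has the stated properties. Note that it is $C^1$ and that its second derivatives are $O(1+|\log r|)$.

For \eqref{logcoef} we use plane waves, as in \cite{John}. By rotation invariance and homogeneity, the difference $\log|Tx|-\int\log|Tx\cdot\eta|\dd\sigma(\eta)$ is constant. The substitution $\eta=T^{-\top}\xi/|T^{-\top}\xi|$ has Jacobian $1/Q^\sharp(\xi)$, so
\[
\log Q(x)=\text{const}+\int_{S^1}\frac{2\log|x\cdot\xi|}{Q^\sharp(\xi)}\dd\sigma(\xi).
\]
The function $k(s)=s^2(\log|s|-\frac32)$ satisfies $k''=2\log|s|$. Hence
\[
\phi(x)=\int_{S^1}\frac{k(x\cdot\xi)}{q(\xi)Q^\sharp(\xi)}\dd\sigma(\xi)
\]
solves $q(\partial)\phi=\log Q+\text{const}$ in distributions. It belongs to $\mathcal U$, and its coefficient of $\log|x|$ is the right-hand side of \eqref{logcoef}. Since $q(\partial)(\phi-S_q\log Q)$ is constant, the function $\phi-S_q\log Q$ is smooth. A smooth element of $\mathcal U$ has no logarithmic term, as one sees by restricting it to rays.
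\end{proof}

Fix three pairwise non-proportional positive definite forms $Q=(Q_1,Q_2,Q_3)$. The forms $Q_i^\sharp$ are also pairwise non-proportional. For $b\in\R^3$ and positive definite $q$, define
\[
\Theta(b,q)=b\;\mathsf P_q(b\cdot\log Q)\in\mathcal Q^3 .
\]
This is the coefficient of $\log|x|$ in $b\,S_q(b\cdot\log Q)$. The next lemma shows that such coefficients can cancel with positive weights. It is the step that requires three vanishing components.

\begin{lem}\label{cone}
There are finitely many pairs $(b_l,q_l)$ and numbers $t_l^0>0$, $l=1,\dots,n$, such that the vectors $\Theta(b_l,q_l)$ span $\mathcal Q^3$ and
\[
\sum_lt_l^0\,\Theta(b_l,q_l)=0 .
\]
In particular, the vectors $b_l$ span $\R^3$.
\end{lem}

\begin{proof}
We claim that the convex cone generated by all $\Theta(b,q)$ is $\mathcal Q^3$. Otherwise, since the dimension is finite, some nonzero linear functional $(\ell_1,\ell_2,\ell_3)$ is nonnegative on it. Put
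\[
R_i(\xi)=\ell_i\big(x\mapsto(x\cdot\xi)^2\big),\qquad \rho_i=1/Q_i^\sharp .
\]
The $R_i$ are quadratic forms. They are not all zero, since squares span $\mathcal Q$. By \eqref{logcoef},
\[
\int_{S^1}\frac{(b\cdot R(\xi))(b\cdot\rho(\xi))}{q(\xi)}\dd\sigma(\xi)\ge0\qquad\text{for all }b\text{ and }q .
\]
Fix $\xi_0\in S^1$ and take $q(\xi)=\epsilon^2(\xi\cdot\xi_0)^2+(\xi\cdot\xi_0^\perp)^2$. The probability measures $\epsilon q^{-1}\sigma$ concentrate at $\pm\xi_0$ as $\epsilon\to0$. Thus
\[
(b\cdot R(\xi_0))(b\cdot\rho(\xi_0))\ge0\qquad\text{for all }b\in\R^3.
\]
This forces $R(\xi_0)$ to be a multiple of $\rho(\xi_0)$. Since $\xi_0$ is arbitrary,
\[
R_1Q_1^\sharp=R_2Q_2^\sharp=R_3Q_3^\sharp .
\]
This quartic polynomial is divisible by three pairwise coprime irreducible quadratics, so it is zero. Hence $R=0$, a contradiction.

Now take a basis of $\mathcal Q^3$. Write each basis vector and its negative as a positive combination of vectors $\Theta(b,q)$, and add all these relations.
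\end{proof}

Let $B:\R^n\to\R^3$ be the surjective map $By=\sum_ly_lb_l$.

\begin{lem}\label{local}
There are positive definite forms $a_l$, constants $c_l$, and a map $y:\R^2\to\R^n$ with the following properties. The map $y$ is smooth away from $0$ and belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$. The three components of $By$ are homogeneous of degree two and positive away from $0$. Finally,
\begin{equation}\label{localeq}
a_l(\partial)y_l=b_l\cdot\log By+c_l,\qquad l=1,\dots,n .
\end{equation}
\end{lem}

\begin{proof}
For $h\in C(S^1)^3$ and small $\epsilon\in\R$, put $v=Q+\epsilon|x|^2h(x/|x|)$. The map $(\epsilon,h)\mapsto\log v\in\mathcal F^3$ is smooth near every point $(0,h)$. Consider the following equations for $(h,t)\in C(S^1)^3\times\R^n$:
\begin{equation}\label{ift}
h-\sum_lt_lb_l\,\mathsf R_{q_l}(b_l\cdot\log v)=0,\qquad
\sum_lt_lb_l\,\mathsf P_{q_l}(b_l\cdot\log v)=0 .
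\end{equation}
At $\epsilon=0$ we have $v=Q$ for every $h$. The second equation then holds for $t=t^0$, and the first determines $h=h^0$.

At this solution, the derivative with respect to $(h,t)$ is block triangular. Its diagonal blocks are the identity of $C(S^1)^3$ and the surjection $t\mapsto\sum_l t_l\Theta(b_l,q_l)$. Restrict $t-t^0$ to a complement of the kernel of this surjection. The implicit function theorem then gives a solution of \eqref{ift} for some $\epsilon>0$, with all $t_l>0$ and with $v_i>0$ away from $0$. By the first equation and the gain of derivatives in Lemma~\ref{poisson}, $h$ is smooth.

Put $\phi_l=S_{q_l}(b_l\cdot\log v)$. Equations \eqref{ift} say that $\epsilon\sum_lt_lb_l\phi_l=v-Q$. Since the $b_l$ span $\R^3$, there are $p_l\in\mathcal Q$ with $\epsilon\sum_lt_lb_lp_l=Q$. Set
\[
y_l=\epsilon t_l(\phi_l+p_l),\qquad a_l=q_l/(\epsilon t_l),\qquad c_l=q_l(\partial)p_l .
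\]
Then $By=v$, and \eqref{localeq} holds.
\end{proof}

\subsection{An equilibrium on the torus}

\paragraph{Localisation.}
Let $\chi$ be a smooth cut-off on $\T^2$, with values in $[0,1]$, equal to $1$ near $0$ and supported in a small disc. Let $y^0\in\R^n$ be a small vector such that $By^0$ has positive entries. Put $y^*=\chi y+(1-\chi)y^0$. The components of $By^*$ are positive away from $0$, and we may assume that their sum is at most $1/8$. The functions
\begin{equation}\label{res}
g_l=a_l(\partial)y_l^*-b_l\cdot\log By^*
\end{equation}
are smooth on $\T^2$, because by \eqref{localeq} they are constant near $0$. Thus $y^*$ is an equilibrium in the smooth external field $g$. We shall make further components generate this field.

\paragraph{Balance of forces.}
Set $\alpha_j=y^*\cdot\partial_jg$ for $j=1,2$. These functions vanish near $0$, so they are smooth. They also have mean zero. Indeed, with $v^*=By^*$,
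\[
\int\alpha_j=-\int g\cdot\partial_jy^*
=\int\partial_j\Big(\frac12\sum_la_l(\nabla y_l^*)+\sum_{i=1}^3(v_i^*\log v^*_i-v^*_i)\Big)=0 .
\]
Solve $\Delta X_j=\alpha_j$ on $\T^2$, and choose a constant $\Lambda$ so large that
\[
\mathfrak g_{jk}=\Lambda\delta_{jk}+\partial_jX_k+\partial_kX_j
\]
is a Riemannian metric. By Nash's theorem \cite{Nash}, every smooth compact Riemannian manifold has a smooth isometric embedding into some Euclidean space. Hence there is a smooth map $z:\T^2\to\R^{n'}$ with $\partial_jz\cdot\partial_kz=\mathfrak g_{jk}$. It satisfies
\[
\Delta z\cdot\partial_jz=\sum_k\partial_k\mathfrak g_{kj}-\tfrac12\partial_j\tr\mathfrak g=\alpha_j .
\]

Append the components of $z$ to $y^*$, taking $a_l(\xi)=|\xi|^2$ and $b_l=0$ for the new indices. We keep the notation $n,B,y^*,g$ for the enlarged objects. According to \eqref{res}, the new components of $g$ are those of $\Delta z$. With the smooth function $\varpi=z\cdot\Delta z$, we now have
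\begin{equation}\label{balance}
y^*\cdot\partial_jg=\alpha_j+z\cdot\partial_j\Delta z=\partial_j\varpi,\qquad j=1,2 .
\end{equation}

\paragraph{The autonomous energy.}
Introduce four more real unknowns $\zeta=(\zeta_1,\zeta_2)\in\mathbb C^2$, and let $\zeta^*(x)=(e^{\mathrm ix_1},e^{\mathrm ix_2})$. Write $\arg\zeta=(\arg\zeta_1,\arg\zeta_2)\in\T^2$. Let $\chi_1$ be smooth, compactly supported in $\{\zeta_1\zeta_2\ne0\}$, and equal to $1$ near the range of $\zeta^*$. Define
\[
\Phi(y,\zeta)=\chi_1(\zeta)\big(g(\arg\zeta)\cdot y-\varpi(\arg\zeta)\big),\qquad
W(\zeta)=\sum_{j=1}^2\Big(\tfrac14(|\zeta_j|^2-1)^2-\tfrac12|\zeta_j|^2\Big).
\]
For a constant $M>0$, to be fixed in Lemma~\ref{convex}, let
\begin{align*}
E_{\rm reg}(y,\zeta)&=\int_{\T^2}\frac12\sum_la_l(\nabla y_l)+\Phi(y,\zeta)+M\Big(\frac12|\nabla\zeta|^2+W(\zeta)\Big),\\
E_{\rm ent}(y)&=\int_{\T^2}\sum_{i=1}^3\big((By)_i\log(By)_i-(By)_i\big).
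\end{align*}
Along $(y^*,\zeta^*)$ we have $\nabla_y\Phi=g$, and \eqref{balance} gives $\nabla_\zeta\Phi=0$. Also $\Delta\zeta^*=-\zeta^*=\nabla W(\zeta^*)$. In view of \eqref{res}, the pair $(y^*,\zeta^*)$ therefore solves the Euler--Lagrange equations of $E_{\rm reg}+E_{\rm ent}$, for every $M$.

\paragraph{Passage to concentrations.}
Let $N=n+5$. Complete the three components of $By$ to a system of linear coordinates $(By,\ell_4,\dots,\ell_{N-1})$ on $\R^n\times\mathbb C^2$. Define an affine bijection $(y,\zeta)\mapsto u\in\Sigma$ by
\[
(u_1,u_2,u_3)=By,\qquad u_i=\frac1{2N}+\epsilon_0\,\ell_i(y,\zeta)\quad(4\le i<N),\qquad u_N=1-\sum_{i<N}u_i .
\]
Let $u^*$ be the image of $(y^*,\zeta^*)$. For small $\epsilon_0>0$ we have $\frac1{4N}\le u_i^*\le\frac3{4N}$ for $4\le i<N$, and hence $u_N^*\ge\frac18$. These choices do not depend on $M$.

Define $\A$ by
\[
\A\nabla u:\nabla u=\sum_la_l(\nabla y_l)+M|\nabla\zeta|^2 .
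\]
It is constant, symmetric and positive definite on $T\Sigma\otimes\R^2$. Choose $\psi\in C^\infty(\R)$ with $\psi(s)=s\log s-s$ for $s\ge\frac1{8N}$, and set
\[
\Psi_0(u)=\Phi(y,\zeta)+MW(\zeta)-\sum_{i=4}^N\psi(u_i)\qquad\text{on }\Sigma.
\]
Extend $\Psi_0$ to $\R^N$ as a constant in the direction $(1,\dots,1)$. Then $E=E_{\rm reg}+E_{\rm ent}$ for all states with $u_i\ge\frac1{8N}$ for $i\ge4$.

Euler--Lagrange equations are preserved under affine changes of the unknown. Hence $u^*$ is a stationary state with $w=0$. By Lemma~\ref{local}, it satisfies (i).

\subsection{Stability}
We identify $u$ with $(y,\zeta)$ and measure norms in these coordinates. For $\rho>0$ consider the convex set
\[
\mathcal S_\rho=\Big\{u\in\VV_m:\ \|u-u^*\|_{L^\infty}\le\rho,\quad \operatorname{Im}\int_{\T^2}\zeta_je^{-\mathrm ix_j}=0\ \text{ for }j=1,2\Big\}.
\]
The last two conditions remove the invariance under translations.

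\begin{lem}\label{convex}
One can choose $\rho$, $M$ and $c>0$ such that, for every stationary state $u\in\mathcal S_\rho$,
\begin{equation}\label{growth}
E(u')\ge E(u)+c\|u'-u\|^2\qquad\text{for all }u'\in\mathcal S_\rho .
\end{equation}
In particular, $u^*$ is the only stationary state in $\mathcal S_\rho$.
\end{lem}

\begin{proof}
The second variation of $\int\frac12|\nabla\zeta|^2+W(\zeta)$ at $\zeta^*$ is
\[
\mathcal D(\eta)=\int_{\T^2}|\nabla\eta|^2-|\eta|^2+2\sum_{j=1}^2\big(\operatorname{Re}(e^{-\mathrm ix_j}\eta_j)\big)^2 .
\]
By Poincar\'e's inequality it is nonnegative for $\eta$ of mean zero. For such $\eta$, it vanishes only if each $\eta_j$ is a combination of $e^{\pm\mathrm ix_1}$ and $e^{\pm\mathrm ix_2}$ with $\operatorname{Re}(e^{-\mathrm ix_j}\eta_j)=0$. Comparing Fourier coefficients, we see that $\eta_j$ is then a real multiple of $\mathrm ie^{\mathrm ix_j}$. By Rellich's theorem there is thus $c_1>0$ such that $\mathcal D(\eta)\ge c_1\|\eta\|^2$ whenever $\bar\eta=0$ and $\operatorname{Im}\int\eta_je^{-\mathrm ix_j}=0$ for $j=1,2$.

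Let $(\xi,\eta)$ be the difference of two elements of $\mathcal S_\rho$, where $\rho\le1$. Then $\bar\xi=0$, and $\eta$ satisfies the conditions just stated. At any point of $\mathcal S_\rho$, the second variation of $E_{\rm reg}$ in this direction is at least
\[
c_2\|\xi\|^2+M(c_1-C\rho)\|\eta\|^2-C\big(\|\xi\|\|\eta\|+\|\eta\|^2\big).
\]
Here we used that $\Phi$ is affine in $y$. The positive constants $c_1,c_2,C$ do not depend on $M$ or $\rho$.

Choose $\rho$ so that $C\rho\le c_1/2$ and so that $u_i>\frac1{8N}$ on $\mathcal S_\rho$ for $i\ge4$. Then choose $M$ so large that the expression above is at least $2c(\|\xi\|^2+\|\eta\|^2)$ for some $c>0$.

Now apply Taylor's formula to $E_{\rm reg}$ on the segment from $u$ to $u'$, and use the convexity of $E_{\rm ent}$. The first-order terms add up to $(w,u'-u)$, which vanishes because $w$ is constant. This proves \eqref{growth}. If $u'$ is stationary too, exchanging the two states gives $u'=u$.
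\end{proof}

\paragraph{Conclusion of the proof.}
Let $\mathcal O$ be the set of translates of $u^*$. There is $\rho'>0$ such that every $u\in\VV_m$ with $\dist_{L^\infty}(u,\mathcal O)\le\rho'$ has a translate in $\mathcal S_\rho$. Indeed, we may first translate so that $\|u-u^*\|_{L^\infty}\le\rho'$. A further translation of size $O(\rho')$ makes both integrals $\int\zeta_je^{-\mathrm ix_j}$ real. Since $u^*$ is Lipschitz, the resulting state is within $O(\rho')$ of $u^*$.

Let $u_0\in\VV_m$ be close to $u^*$ in $H^1$, so that $\epsilon:=|E(u_0)-E(u^*)|$ is small. By Proposition~\ref{wp}, $\|u(t)\|_{H^2}\le C$ for $t\ge1$, uniformly for such data. Hence
\[
D(t)=\dist_{L^\infty}(u(t),\mathcal O)
\]
is continuous on $[1,\infty)$. The $H^2$ bound and continuous dependence in $\HH$ also give $D(1)<\rho'$ if $u_0$ is close enough to $u^*$.

Suppose that $t\ge1$ and $D(t)\le\rho'$. By \eqref{growth} and \eqref{enid}, some translate of $u(t)$ is within $C\epsilon^{1/2}$ of $u^*$ in $L^2$. Agmon's inequality $\|z\|_{L^\infty}^2\le C\|z\|\|z\|_{H^2}$ yields $D(t)\le C\epsilon^{1/4}$, which is less than $\rho'$ for small $\epsilon$. By continuity, $D(t)<\rho'$ for all $t\ge1$.

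Finally, let $t_k\to\infty$. By \eqref{reg}, along a subsequence $u(t_k)$ converges to some $u_\infty$ uniformly and weakly in $H^2$, and $w(t_k)$ converges to a constant. The functions $\lambda(u(t_k))$ are bounded in $L^2$. Fatou's lemma shows that $u_\infty$ has positive components almost everywhere, and then $\lambda(u(t_k))\rightharpoonup\lambda(u_\infty)$ in $L^2$.

Thus $u_\infty$ is a stationary state with a translate in $\mathcal S_\rho$. Lemma~\ref{convex} gives $u_\infty\in\mathcal O$. We conclude that $D(t)\to0$, which is (ii). \qed

\appendix
\section{Appendix}

\subsection{The convex elliptic problem}
Let $J$ be the functional \eqref{energy} without the term $\Psi_0$. It is strictly convex on $\VV_m$.

\begin{lem}\label{min}
Assume \textup{(\textbf I)} or \textup{(\textbf A)}. For $f_0\in L^2(\Omega;T\Sigma)$, the functional $J(u)-(f_0,u)$ has a unique minimiser $u$ in $\VV_m$. It belongs to $H^2_N$ and satisfies
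\begin{equation}\label{EL}
-\dive(\A\nabla u)=\bP\lambda(u)+f_0+c
\end{equation}
for a constant $c\in T\Sigma$. Moreover,
\[
\|u\|_{H^2}\le C(1+\|f_0\|),\qquad |c|+\|\lambda(u)\|\le C_m(1+\|f_0\|),
\]
where $C$ is independent of $m$.
\end{lem}

\begin{proof}
Let $0<\epsilon<\min_i m_i/2$. Let $\beta_\epsilon$ equal $\log$ on $[\epsilon,\infty)$, and extend it affinely to a $C^1$ function on $\R$. In $J$, replace $s\log s-s$ by a primitive of $\beta_\epsilon$, and minimise over $\Sigma$-valued functions of mean $m$. The minimiser $u^\epsilon$ lies in $H^2_N$ and solves
\[
-\dive(\A\nabla u^\epsilon)+\bP b^\epsilon=f_0+c_\epsilon,\qquad b_i^\epsilon=\theta_i\beta_\epsilon(u_i^\epsilon),
\]
with a constant $c_\epsilon$.

Test this equation with $-\Delta u^\epsilon$. The term containing $b^\epsilon$ is nonnegative. The first term is $(\Gamma\Delta u^\epsilon,\Delta u^\epsilon)$ under (\textbf I), and $\sum_k(\A\nabla\partial_ku^\epsilon,\nabla\partial_ku^\epsilon)$ under (\textbf A). Hence $\|u^\epsilon-m\|_{H^2}\le C\|f_0\|$.

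Next test with $u^\epsilon-m$, and use the elementary inequality
\[
(\beta_\epsilon(s)-\log m_i)(s-m_i)\ge\tfrac12m_i\big(|\beta_\epsilon(s)-\log m_i|-\log2\big).
\]
This gives $\|b^\epsilon\|_{L^1}\le C_m(1+\|f_0\|\|u^\epsilon-m\|)$. Integrating the equation gives $|c_\epsilon|\le C(\|b^\epsilon\|_{L^1}+\|f_0\|)$. The equation then bounds $\bP b^\epsilon$ in $L^2$.

To recover $b^\epsilon$ from its projection we use, as in \cite{GGPS,CEGP}, that at each point some $u_j^\epsilon$ is at least $1/N$. Since $b^\epsilon_i-b^\epsilon_j=(\bP b^\epsilon)_i-(\bP b^\epsilon)_j$, we get
\[
|b^\epsilon|\le C(1+|u^\epsilon|+|\bP b^\epsilon|).
\]

Along a subsequence, $u^\epsilon\to u$ uniformly and weakly in $H^2$, and $c_\epsilon\to c$. By Fatou's lemma, $u_i>0$ almost everywhere. Hence $u\in\VV_m$, and $b^\epsilon\to-\lambda(u)$ almost everywhere and weakly in $L^2$. This proves \eqref{EL}. The estimates follow, since $|u-m|\le2$. By strict convexity, a solution of \eqref{EL} is the unique minimiser.
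\end{proof}

\subsection{Proof of Proposition \ref{wp}}
Put $\mathcal E(z)=E(m+z)$ if $m+z\in\VV_m$, and $\mathcal E=+\infty$ elsewhere on $\HH$. This functional is bounded below and lower semicontinuous. By \eqref{interp}, $\mathcal E+\frac\omega2\|\cdot\|_\HH^2$ is convex for large $\omega$. We write $g\in\partial\mathcal E(z)$ if
\[
\mathcal E(z+h)\ge\mathcal E(z)+(g,h)_\HH-\tfrac\omega2\|h\|_\HH^2\qquad\text{for all }h\in\HH .
\]

We use the following facts on semiconvex gradient flows (see \cite[Ch.~III]{Bre} and \cite[Sections 1.4, 2.4 and Ch.~4]{AGS}). Each datum of finite energy has a unique trajectory $z\in H^1_{\rm loc}([0,\infty);\HH)$ with $-z'\in\partial\mathcal E(z)$ almost everywhere. Trajectories satisfy the energy identity, and their mutual distances grow at most by the factor $e^{\omega t}$. At every $t>0$ the right derivative $z'_+$ exists and satisfies the inclusion, and $e^{-\omega t}\|z'_+(t)\|_\HH$ is nonincreasing.

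Let $g\in\partial\mathcal E(u-m)$ and put $w_0=(-\bL\Delta)^{-1}g$. Replace $h$ by $sh$ in the inequality above, use the convexity of $J$, and let $s\downarrow0$. We find that $u$ is the minimiser in Lemma~\ref{min} for $f_0=w_0-\bP\nabla\Psi_0(u)$. Hence the second equation in \eqref{CH} holds with $w=w_0+c$, and
\begin{equation}\label{sub}
\|w\|_{H^1}+\|u\|_{H^2}+\|\lambda(u)\|\le C_m(1+\|g\|_\HH).
\end{equation}
Conversely, that equation implies $-\bL\Delta w\in\partial\mathcal E(u-m)$, by convexity of the entropy and \eqref{interp}. Weak solutions therefore coincide with trajectories of the gradient flow. This gives existence, uniqueness, \eqref{enid} and continuous dependence.

Finally, with $\tau=\min\{t,1\}$,
\[
\|z_+'(t)\|_\HH^2\le\frac{e^{2\omega}}\tau\int_{t-\tau}^t\|z'\|_\HH^2\dd s=\frac{e^{2\omega}}\tau\big(E(u(t-\tau))-E(u(t))\big).
\]
The right-hand side is at most $C(1+t^{-1})$ and tends to zero as $t\to\infty$. Together with \eqref{sub}, this proves \eqref{reg}. \qed

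\end{document}
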